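\documentclass[english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\LG}{L^2(\Gamma)}

\title[Sharp Borg-Levinson results for the Robin Laplacian]{Sharp Borg-Levinson uniqueness and stability results for the Robin Laplacian with infinitely many missing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

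\begin{abstract}
We study the Schr\"odinger operator with potential $q\in L^{n/2}$ and Robin coefficient $\alpha\in L^{n-1}$ in a bounded Lipschitz domain of $\R^n$, $n\ge3$. We prove that $q$ and $\alpha$ are determined by the $k$-th eigenvalue, known up to $o(1)$, and the trace of the $k$-th eigenfunction, known up to $o(k^{-1/n})$, for $k$ in any set of upper density one. In $C^{1,1}$ domains this determination is Lipschitz stable in $H^{-1/2}$, without any a priori bound. The density, the two error terms and the Sobolev exponent are optimal. If $\alpha$ is known and $q$ is square integrable, it suffices to have the data in a sequence of frequency bands whose widths tend to infinity. Such data may have density zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain with boundary $\Gamma$ and outward unit normal $\nu$. We write $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $\Sp:=\Sp^{n-1}$, $p:=2n/(n+2)$ and $p^\ast:=2n/(n-2)$. The scalar products $(\cdot,\cdot)$ of $H$ and $(\cdot,\cdot)_\Gamma$ of $\LG$ are linear in the first argument. Functions on $\Omega$ are extended by zero when they are regarded as functions on $\R^n$.

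\subsection{The Robin Laplacian}
To a pair $(q,\alpha)\in L^{n/2}(\Omega,\R)\times L^{n-1}(\Gamma,\R)$ we attach the form
\[
\fa(u,v):=\int_\Omega(\nabla u\cdot\nabla\overline v+qu\overline v)\,dx+\int_\Gamma\alpha u\overline v\,ds,\quad u,v\in V.
\]
Recall (see \cite{Gr}) that $V\subset L^{p^\ast}(\Omega)$, that the trace maps $V$ into $L^{2(n-1)/(n-2)}(\Gamma)$, and that
\begin{equation}\label{tr}
\|u\|_{\LG}^2\le C\|u\|_H\|u\|_V,\quad u\in V.
\end{equation}
Splitting $q$ and $\alpha$ into a bounded part and a part of small norm, we find for each $\epsilon>0$ a constant $C_\epsilon=C_\epsilon(\Omega,q,\alpha)$ such that
\begin{equation}\label{fb}
\int_\Omega|q||u|^2dx+\int_\Gamma|\alpha||u|^2ds\le\epsilon\|\nabla u\|_H^2+C_\epsilon\|u\|_H^2,\quad u\in V.
\end{equation}
Hence $\fa$ generates a self-adjoint operator $A$ in $H$ with compact resolvent. It acts as $-\Delta+q$ with the boundary condition $\partial_\nu u+\alpha u=0$.

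\subsection{Boundary spectral data}
Let $(\phi_k)_{k\ge1}$ be an orthonormal basis of eigenfunctions of $A$, with eigenvalues $\lambda_1\le\lambda_2\le\dots$. Set $\psi_k:={\phi_k}_{|\Gamma}$ and $\tau_k:=\max(\lambda_k,0)^{1/2}$. By \eqref{fb}, the min-max principle and Weyl's law for the Neumann Laplacian,
\begin{equation}\label{weyl}
\lambda_k\sim c_\Omega k^{2/n},\quad k\to\infty,
\end{equation}
where $c_\Omega>0$ depends only on $\Omega$. For every $G\in C^\infty(\R^n)$, Green's formula gives
\begin{equation}\label{green}
(\phi_k,(-\Delta+q-\lambda_k)G)+(\psi_k,(\partial_\nu+\alpha)G)_\Gamma=0.
\end{equation}

Let $\tilde A$ be the operator of a second pair $(\tilde q,\tilde\alpha)\in L^{n/2}(\Omega,\R)\times L^{n-1}(\Gamma,\R)$. The two operators are compared only on a set $S\subset\N$ of indices. We let $(\tilde\phi_k)_{k\in S}$ be \emph{any} orthonormal family of eigenfunctions of $\tilde A$, with eigenvalues $\tilde\lambda_k$ and traces $\tilde\psi_k$. The customary choice, where $\tilde\lambda_k$ is the $k$-th eigenvalue of $\tilde A$, will be called the ordered labelling. We do not impose it.

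By a \emph{sequence of bands} we mean a sequence of intervals
\[
I_j=[a_j,a_j+w_j],\quad 1\le w_j\le a_j,\quad w_j\to\infty.
\]
The bands are \emph{wide} if $\inf_j w_j/a_j>0$. Put $N_j:=a_j^{n-1}w_j$, which is the order of the Weyl term for the number of $\tau_k$ in $I_j$. We say that $S$ \emph{fills} the bands if
\[
\#\{k\in\N\setminus S;\ \tau_k\in I_j\}=o(N_j).
\]
The distance between the data is then measured by
\begin{equation}\label{delta}
\delta:=\liminf_{j\to\infty}\Bigg(\frac1{N_j}\sum_{k\in S,\ \tau_k\in I_j}\Big(|\lambda_k-\tilde\lambda_k|^2+\lambda_k\|\psi_k-\tilde\psi_k\|_{\LG}^2\Big)\Bigg)^{1/2}.
\end{equation}

\subsection{Statement of the results}
We begin with uniqueness.

\begin{theorem}\label{theorem1}
Let $S$ fill a sequence of bands, and assume one of the following:
\begin{itemize}
\item[(a)] the bands are wide;
\item[(b)] $\alpha=\tilde\alpha$ and, if $n=3$, $q$ and $\tilde q$ lie in $L^2(\Omega)$.
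\end{itemize}
If $\delta=0$, then $q=\tilde q$ in $\Omega$ and $\alpha=\tilde\alpha$ on $\Gamma$.
\end{theorem}

The corresponding stability inequality is linear.

\begin{theorem}\label{theorem2}
Let $\Omega$ be $C^{1,1}$, let $S$ fill a sequence of bands, and assume {\rm(a)} or {\rm(b)}. If $\delta<\infty$, then $\alpha=\tilde\alpha$ and
\[
\|q-\tilde q\|_{H^{-1/2}(\R^n)}\le C\delta,
\]
where $C$ depends only on $\Omega$.
\end{theorem}

The upper and lower densities of $S$ are the upper and lower limits of $N^{-1}\#(S\cap[1,N])$. Case (a) has the following consequence, in which bands do not appear.

\begin{corollary}\label{corollary1}
Let $S$ have upper density one, and set
\[
d:=\limsup_{k\in S,\ k\to\infty}\Big(|\lambda_k-\tilde\lambda_k|+k^{1/n}\|\psi_k-\tilde\psi_k\|_{\LG}\Big).
\]
If $d=0$, then $(q,\alpha)=(\tilde q,\tilde\alpha)$. If $\Omega$ is $C^{1,1}$ and $d<\infty$, then $\alpha=\tilde\alpha$ and
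\begin{equation}\label{lip}
\|q-\tilde q\|_{H^{-1/2}(\R^n)}\le Cd,\quad C=C(\Omega).
\end{equation}
Both statements hold with $\limsup_{k\in S}|\lambda_k-\tilde\lambda_k|$ in place of $d$, provided that
\begin{equation}\label{sum}
\sum_{k\in S,\ k\le N}\|\psi_k-\tilde\psi_k\|_{\LG}^2=o(N^{1-2/n}).
\end{equation}
\end{corollary}

\begin{remark}
(i) Square summable trace differences satisfy \eqref{sum}. Thus the case $S=\N$ of Corollary \ref{corollary1} already contains \cite[Theorems 1.1 and 1.2]{CMS1}, \cite[Theorem 1.1]{MM} and the H\"older estimate of \cite[Theorem 1.7]{MM}.

(ii) In case (b) the bands may be arbitrarily far apart and may widen arbitrarily slowly. For instance, the set of those $k$ for which $\tau_k\in\bigcup_j[2^j,2^j+j]$ has density zero by \eqref{weyl}, and its data determine $q$.
\end{remark}

The example $\tilde q=q+\mathrm{const}$ shows that \eqref{lip} has the right dependence on the eigenvalues. The other features of Corollary \ref{corollary1} cannot be improved either.

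\begin{theorem}\label{theorem3}
{\rm(i)} Let $\Omega=\{1<|x|<2\}$, $\alpha=\tilde\alpha=0$ and $\epsilon>0$. There are distinct $q,\tilde q\in C^\infty(\overline\Omega)$ and eigenbases, with the ordered labelling, such that $\lambda_k=\tilde\lambda_k$ for all $k$ and:
\begin{itemize}
\item along a set of lower density at least $1-\epsilon$, we have $\|\psi_k-\tilde\psi_k\|_{\LG}=O(k^{-M})$ for every $M$;
\item for each positive sequence $\gamma_k=o(k^{1/n})$, we have $\gamma_k\|\psi_k-\tilde\psi_k\|_{\LG}\to0$ along a set of density one.
\end{itemize}
{\rm(ii)} Let $\Omega$ be the unit ball and $s>-1/2$. Then \eqref{lip} is false, for every $C$, if $H^{-1/2}$ is replaced by $H^s$. This is so even for $q=0$, $\tilde q\in C_0^\infty(\Omega)$ and $S$ of density one.
\end{theorem}

\begin{remark}
The labelling used in (ii) comes from separation of variables and need not be the ordered one. Part (i) settles the density question for asymptotic data only. We do not know whether \emph{exact} equality of the data on an arbitrary set of positive density implies $q=\tilde q$. Nor do we know whether the assumptions in (b) are necessary when the bands are not wide.
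\end{remark}

\subsection{A short review of earlier work}
The multidimensional Borg-Levinson theorem is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{No}. Isozaki \cite{Is} showed that finitely many data can be dropped, and Katchalov and Kurylev \cite{KK} treated such incomplete data on smooth manifolds. For the Dirichlet condition, stability goes back to \cite{AS}, asymptotic data are used in \cite{CS,KKS}, and unbounded potentials are studied in \cite{PS,Po,BKMS,KS}.

For the Robin condition with known $\alpha$, Choulli, Metidji and Soccorsi \cite{CMS1} recovered $q\in L^{n/2}$ ($q\in L^r$ with $r>3/2$ if $n=3$) from all the traces and all but finitely many eigenvalues. They also proved a H\"older estimate in $H^{-1}$ with exponent at most $2/(3(n+2))$. In \cite{CMS2} they allowed asymptotic eigenvalues and, under further hypotheses, finitely many missing traces.

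The strongest result we know of is that of Metidji and Mokhtari \cite{MM}. In $C^{1,1}$ domains, with the ordered labelling, they determine $(q,\alpha)\in L^{n/2}\times L^{n-1}$ when $\lambda_k-\tilde\lambda_k\to0$ and $\sum_k\|\psi_k-\tilde\psi_k\|_{\LG}^2<\infty$. Under this summability and an a priori bound, they estimate $\|q-\tilde q\|_{H^{-1}}$ by $\limsup|\lambda_k-\tilde\lambda_k|$ to a power at most $2/n$. They also obtain a uniform bound on the Fourier transform of $q-\tilde q$ and local results on $\alpha$, which we do not pursue. The critical coefficient classes and the joint recovery of $q$ and $\alpha$ in them are therefore due to \cite{MM}. What we add is the omission of infinitely many data, the optimal error for the traces, Lipschitz stability in the optimal Sobolev space, and uniqueness in Lipschitz domains.

The papers \cite{CMS1,CMS2,MM} use Isozaki's formula, which involves all the eigenpairs at once. We test each eigenfunction separately against waves of its own frequency, and average over $k$ only afterwards. The average produces the X-ray transform of the measure $(\tilde q-q)dx+2(\tilde\alpha-\alpha)ds$. That eigenvalue shifts and boundary measurements see integrals along rays is a classical idea \cite{We,RS}. The factor $2$ is the one in the boundary Weyl law and in the mean of the Robin-Neumann gaps \cite{HZ,RWY,FL}. An average over frequencies also appears in \cite{MM}.

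\subsection{Outline}
Section \ref{sec-pre} establishes a local Weyl law in bands and introduces the test functions. The three theorems and the corollary are proved in Section \ref{sec-proof}. A bound on sums of squares of eigenfunctions is proved in Appendix \ref{appA}.

\section{Preliminaries}\label{sec-pre}

Add the same constant $c>0$ to $q$ and $\tilde q$, and replace the bands by their images under $s\mapsto(s^2+c)^{1/2}$, dropping finitely many if necessary. This changes neither the hypotheses nor $\delta$. By \eqref{fb} we may therefore assume, except in Section \ref{sec-sharp}, that both forms satisfy
\begin{equation}\label{co}
\fa(u,u)\ge\tfrac12\|\nabla u\|_H^2+\|u\|_H^2,\quad u\in V.
\end{equation}
Then $\fa$ is a scalar product on $V$ and $\lambda_k=\tau_k^2\ge1$. For real $\eta\in W^{1,\infty}(\Omega)$ and $u\in V$, the product rule gives
\begin{equation}\label{ims}
\fa(u,\eta^2u)=\fa(\eta u,\eta u)-\|u\nabla\eta\|_H^2+2i\Im(\nabla(\eta u),u\nabla\eta).
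\end{equation}
Unless stated otherwise, $C$ may depend on the coefficients and on the test amplitudes, but not on $j$ or $k$. The constant $C_n$ depends only on $n$.

\subsection{Estimates for orthonormal families}
The first lemma is in the spirit of Lieb's bound \cite{Li}. Its proof is in Appendix \ref{appA}.

\begin{lemma}\label{lem-dens}
There is $C=C(\Omega,q,\alpha)$ such that, for all $\tau\ge1$,
\[
\Big\|\sum_{\tau_k\le\tau}|\phi_k|^2\Big\|_{L^{p^\ast/2}(\Omega)}+\sum_{\tau_k\le\tau}\|\psi_k\|_{\LG}^2\le C\tau^n.
\]
\end{lemma}

The second one adapts Gallagher's proof of the large sieve \cite{Ga}.

\begin{lemma}\label{lem-sieve}
Let $(e_k)$ be orthonormal in a Hilbert space $\mathcal H$, let $s_k$ be points of a compact interval $I$, and let $\Phi\in C^1(I,\mathcal H^\ast)$. For $r\ge1/|I|$,
\[
\sum_k|\langle\Phi(s_k),e_k\rangle|^2\le\int_I\big(2r\|\Phi(s)\|^2+r^{-1}\|\Phi'(s)\|^2\big)ds.
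\]
\end{lemma}

\begin{proof}
For $f\in C^1(I)$ we have $\sup_I|f|^2\le\int_I(|I|^{-1}|f|^2+2|ff'|)\le\int_I(2r|f|^2+r^{-1}|f'|^2)$. Apply this to $f=\langle\Phi,e_k\rangle$, sum over $k$ and use Bessel's inequality.
\end{proof}

In particular, if $(e_k)$ is orthonormal in $H$, then
\begin{equation}\label{sieve}
\frac1{w_j}\sum_{\tau_k\in I_j}|(e^{-i\tau_k\omega\cdot x}e_k,g)|^2\le C\|g\|_H^2,\quad g\in H,\ \omega\in\Sp.
\end{equation}

\subsection{Chords}
For $\omega\in\Sp$ put $D:=\omega\cdot\nabla$. A \emph{chord} of direction $\omega$ is a connected component $c$ of $\Omega\cap(y+\R\omega)$, where $y\in\omega^\perp$. It has an entry point $c_-$, an exit point $c_+$ and a length $|c|$. We write
\[
Xg(c):=\int_cg,\qquad\int F\,dc:=\int_{\omega^\perp}\sum_{c\subset y+\R\omega}F(c)\,dy.
\]
The orthogonal projection $\Gamma\to\omega^\perp$ has Jacobian $|\omega\cdot\nu|$. By the area formula, almost every line of direction $\omega$ meets $\Gamma$ at finitely many points, at each of which $\Gamma$ has a tangent plane transversal to $\omega$. At such a point the line passes from $\R^n\setminus\overline\Omega$ to $\Omega$, or conversely. Moreover,
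\begin{equation}\label{area}
\int_\Omega g\,dx=\int Xg\,dc,\qquad\int_\Gamma\gamma\,|\omega\cdot\nu|\,ds=\int\big(\gamma(c_-)+\gamma(c_+)\big)dc
\end{equation}
for $g\in L^1(\Omega)$ and $\gamma\in L^1(\Gamma)$. A function of the chord $c$ will also be viewed as a function of $(x,\omega)$ with $x\in\overline c$. It is then defined almost everywhere on $\Omega\times\Sp$ and on $\Gamma\times\Sp$. With this convention, $(Xg,h)=\int Xg\,\overline{Xh}\,dc$ for $g,h\in H$.

\subsection{Asymptotic spectral analysis in a fixed direction}
Fix $\omega\in\Sp$. For $k\ge1$ set $\tau_{-k}:=-\tau_k$ and $\phi_{-k}:=\phi_k$, and define
\[
v_k:=e^{-i\tau_k\omega\cdot x}\phi_k\quad(k\ne0),\qquad\fj(u,v):=i(Du,v)-i(u,Dv).
\]
The next lemma is a spectral form of the conservation of wave energy across the characteristic hyperplanes $t=\omega\cdot x$.

\begin{lemma}\label{lem-basis}
The family $(v_k/(\sqrt2|\tau_k|))_{k\ne0}$ is an orthonormal basis of $(V,\fa)$, and $\fa(u,v_k)=\tau_k\fj(u,v_k)$ for all $u\in V$.
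\end{lemma}

\begin{proof}
The form $\fj$ is Hermitian. By Rellich's theorem, $\fj(u,v)=\fa(Ju,v)$ for a compact self-adjoint operator $J$ on $(V,\fa)$. Suppose $Ju=0$. Testing with $C_0^\infty(\Omega)$ gives $Du=0$, and then $(u,Dv)=0$ for all $v\in C^\infty(\R^n)$. Since $D$ maps $C^\infty(\R^n)$ onto itself, $u=0$. So $J$ is injective.

For $z\in\R$ and $u,v\in V$ we have
\begin{equation}\label{conj}
\fa(e^{iz\omega\cdot x}u,e^{iz\omega\cdot x}v)-z^2(u,v)=\fa(u,v)-z\fj(u,v).
\end{equation}
Thus $Ju=u/z$ if and only if $e^{iz\omega\cdot x}u\in\ker(A-z^2)$. The eigenspace of $J$ for $1/z$ is therefore spanned by the $v_k$ with $\tau_k=z$.

It remains to compute $\fa(v_k,v_l)$ when $\tau_k=\tau_l=z$. In this case
\[
0=\fa(\phi_k,(\omega\cdot x)\phi_l)-\fa((\omega\cdot x)\phi_k,\phi_l)=(D\phi_k,\phi_l)-(\phi_k,D\phi_l),
\]
so that $\fj(\phi_k,\phi_l)=0$. Now \eqref{conj}, with $-z$ in place of $z$, gives $\fa(v_k,v_l)=2z^2\delta_{kl}$.
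\end{proof}

\begin{proposition}\label{prop-weyl}
For every sequence of bands and all $g,h\in H$,
\[
\lim_{j\to\infty}\frac{2\pi}{w_j}\sum_{\tau_k\in I_j}(g,v_k)(v_k,h)=(Xg,h).
\]
\end{proposition}

\begin{proof}
By polarization we may take $h=g$. For $\Im z>0$, let $U_z\in V$ be the solution of
\begin{equation}\label{Uz}
z^{-1}\fa(U_z,v)-\fj(U_z,v)=(g,v),\quad v\in V.
\end{equation}
By Lemma \ref{lem-basis}, $U_z=\frac12\sum_{k\ne0}\big((\tau_k-z)^{-1}-\tau_k^{-1}\big)(g,v_k)v_k$ in $V$. Hence
\begin{equation}\label{poisson}
2\Im(U_z,g)=\sum_{k\ne0}\frac{\Im z}{|\tau_k-z|^2}|(g,v_k)|^2.
\end{equation}

\emph{Step 1: an energy estimate.} Let $\eta\in W^{1,\infty}(\Omega)$ be real, with $D(\eta^2)\le0$. Then $\Im\fj(u,\eta^2u)=\int_\Omega|D(\eta^2)||u|^2dx$. Take $v=\eta^2U_z$ in \eqref{Uz}. By \eqref{ims}, the imaginary part reads
\begin{multline*}
\frac{\Im z}{|z|^2}\fa(\eta U_z,\eta U_z)+\int_\Omega|D(\eta^2)||U_z|^2dx\\
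=\Im(\eta^2U_z,g)+\frac{\Im z}{|z|^2}\|U_z\nabla\eta\|_H^2+\frac{2\Re z}{|z|^2}\Im(\nabla(\eta U_z),U_z\nabla\eta).
\end{multline*}
The last term is at most $\frac{\Im z}{4|z|^2}\|\eta U_z\|_V^2+\frac4{\Im z}\|U_z\nabla\eta\|_H^2$. With \eqref{co} we obtain
\begin{equation}\label{energy}
\frac{\Im z}{4|z|^2}\|\eta U_z\|_V^2+\int_\Omega|D(\eta^2)||U_z|^2dx\le\Im(\eta^2U_z,g)+\frac5{\Im z}\|U_z\nabla\eta\|_H^2.
\end{equation}
Choose $\eta=e^{-\omega\cdot x/2}$. For $\Im z\ge3$, uniformly in $\Re z$, this gives
\begin{equation}\label{Ubound}
\|U_z\|_H\le C\|g\|_H,\qquad|z|^{-1}\|U_z\|_V\le C(\Im z)^{-1/2}\|g\|_H.
\end{equation}

\emph{Step 2: the weak limit.} Let $U$ be a weak limit of $U_z$ in $H$ along a sequence with $\Im z\to\infty$. Taking $v\in C_0^\infty(\Omega)$ in \eqref{Uz} and using \eqref{Ubound}, we get $-2iDU=g$. In particular, $U$ is absolutely continuous on the closure of almost every chord. By weak lower semicontinuity, \eqref{energy} yields
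\[
-\int_\Omega D(\eta^2)|U|^2dx\le\Im(\eta^2U,g)=\int_\Omega\eta^2D(|U|^2)dx,
\]
that is, $\int_\Omega D(\eta^2|U|^2)dx\ge0$.

Let $t_0<t_1$ be rational and let $O:=\{y\in\omega^\perp;\ y+t_0\omega\notin\overline\Omega\}$. For real $\theta\in C_0^\infty(O)$, the function
\[
\eta(y+t\omega):=\theta(y)(t_1-t)\mathbf 1_{(t_0,t_1)}(t)
\]
is admissible, because its jump lies outside $\overline\Omega$. As $\theta$ is arbitrary,
\[
\int_{\{t\in(t_0,t_1);\ y+t\omega\in\Omega\}}\partial_t\big((t_1-t)^2|U(y+t\omega)|^2\big)dt\ge0\quad\text{for a.e. }y\in O.
\]
For almost every chord $c$ we can use this with $t_0<\omega\cdot c_-<t_1$ so close that the line meets $\Gamma$ only at $c_-$ for $t_0\le t\le t_1$. The integral is then $-(t_1-\omega\cdot c_-)^2|U(c_-)|^2$. Thus $U(c_-)=0$ and $U(c_+)=\frac i2Xg(c)$. Consequently
\[
\Im(U,g)=\int_\Omega D(|U|^2)dx=\frac14\int|Xg|^2dc.
\]
This value does not depend on the sequence. So \eqref{poisson} tends to $\frac12(Xg,g)$ whenever $\Im z\to\infty$.

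\emph{Step 3: conclusion.} Let $\varpi_j$ be the measure on $\R$ with mass $w_j^{-1}|(g,v_k)|^2$ at $(\tau_k-a_j)/w_j$ for each $k\ne0$. Taking $z=a_j+w_j\zeta$ in Step 2, we find
\[
\int_\R\frac{\Im\zeta}{|s-\zeta|^2}d\varpi_j(s)\to\frac12(Xg,g),\quad\Im\zeta>0.
\]
The measures $(1+s^2)^{-1}\varpi_j$ are therefore bounded. By uniqueness of the Poisson representation of nonnegative harmonic functions, their only weak limit point on $\R\cup\{\infty\}$ is $(2\pi)^{-1}(Xg,g)(1+s^2)^{-1}ds$. Hence $\varpi_j([0,1])\to(2\pi)^{-1}(Xg,g)$.
\end{proof}

\subsection{Test functions}\label{sec-test}
In this subsection we fix sets $K_j\subset\{k\in S;\ \tau_k\in I_j\}$ such that
\begin{equation}\label{Kj}
\#\{k\notin K_j;\ \tau_k\in I_j\}=o(N_j)\quad\text{and}\quad\tilde\lambda_k\le5a_j^2\ \text{ for }k\in K_j.
\end{equation}
For numbers $z_k$ we write
\[
\E_jz_k:=\frac1{w_j}\sum_{k\in K_j}\tau_k^{1-n}z_k.
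\]
For $\chi\in C_0^\infty(\Omega\times\Sp)$ we define
\[
T_k[\chi](x):=\tau_k^{n-1}\int_\Sp\int_\Omega e^{i\tau_k\omega\cdot(x-y)}\chi(y,\omega)\phi_k(y)\,dy\,d\omega.
\]

\begin{lemma}\label{lem-T}
Let $\chi\in C_0^\infty(\Omega\times\Sp)$ and $x\in\overline\Omega$.
\begin{itemize}
\item[(i)] $\E_j|T_k[\chi](x)|^2\le C\|\chi\|_{C^{n_0}}^2$, where $C$ and $n_0$ depend only on $\Omega$.
\item[(ii)] For every $r>0$,
\[
\limsup_j\E_j|T_k[\chi](x)|^2\le C_n\int_\Sp\int_\R(r+t^2/r)|\chi(x+t\omega,\omega)|^2dt\,d\omega.
\]
\item[(iii)] $\E_j|T_k[D\chi](x)|^2\to0$ for all $x\in\Gamma$, and for all $x\in\Omega$ outside a null set that does not depend on $\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\tau_k^{(1-n)/2}T_k[\chi](x)=\int_\Omega\Phi(\tau_k,y)\phi_k(y)dy$, where
\[
\Phi(s,y):=s^{(n-1)/2}\int_\Sp e^{is\omega\cdot(x-y)}\chi(y,\omega)d\omega.
\]
We use stationary phase on the sphere \cite[Section 7.7]{Ho} in the following form. For $\vartheta\in\Sp$ and $\varphi\in C^\infty(\Sp)$, the quantity $R^{(n-1)/2}|\int_\Sp e^{-iR\omega\cdot\vartheta}\varphi\,d\omega|$ is at most $C_n\|\varphi\|_{C^{n_0}}$ for all $R>0$. Its upper limit as $R\to\infty$ is at most $C_n(|\varphi(\vartheta)|+|\varphi(-\vartheta)|)$.

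Write $y=x+t\vartheta$ with $t>0$. It follows that
\begin{equation}\label{kernel}
|\Phi|+|\partial_s\Phi|\le C\|\chi\|_{C^{n_0}}t^{-(n-1)/2},\quad s\ge1,
\end{equation}
and that
\[
\limsup_{s\to\infty}\big(|\Phi|+t^{-1}|\partial_s\Phi|\big)\le C_nt^{-(n-1)/2}\big(|\chi(y,\vartheta)|+|\chi(y,-\vartheta)|\big).
\]
The right hand side of \eqref{kernel} is bounded in $H$, uniformly in $x$. So Lemma \ref{lem-sieve} gives (i). It also gives (ii), by Fatou's lemma and integration in polar coordinates about $x$.

For (iii), formula \eqref{green} with $G=e^{i\tau_k\omega\cdot y}\overline\chi$ reads $\int_\Omega v_k(2i\tau_kD\chi-\Delta\chi+q\chi)dy=0$. Hence
\[
2i\tau_k^{(1-n)/2}T_k[D\chi](x)=\int_\Omega\Phi_1(\tau_k,y)\frac{\phi_k(y)}{\tau_k}dy,
\]
where $\Phi_1$ is defined as $\Phi$, with $(\Delta-q)\chi$ in place of $\chi$. By \eqref{kernel}, there is a compact set $K\subset\Omega$ such that
\[
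|\Phi_1|+|\partial_s\Phi_1|\le\Xi(y):=C(1+|q(y)|)|x-y|^{-(n-1)/2}\mathbf 1_K(y).
\]
If $x\in\Gamma$, then $\Xi\in L^p(\Omega)$ because $p\le n/2$. Since $p(n-1)/2<n$, Fubini's theorem gives the same for almost every $x\in\Omega$, even with $\Omega$ in place of $K$.

Split $\Phi_1$ according to whether $\Xi\le M$ or $\Xi>M$. Apply Lemma \ref{lem-sieve} to the first part in $H$, and to the second part in $(V,\fa)$, where the $\phi_k/\tau_k$ are orthonormal. As $L^p(\Omega)\subset V^\ast$, we get
\[
\E_j|T_k[D\chi](x)|^2\le CM^2a_j^{-2}+C\|\Xi\mathbf 1_{\{\Xi>M\}}\|_{L^p(\Omega)}^2.
\]
Let $j\to\infty$ and then $M\to\infty$.
\end{proof}

An \emph{amplitude} is a finite sum $\sigma(x,y,\omega)=\sum_lf_l(x,\omega)\chi_l(y,\omega)$, with real $f_l\in C^\infty(\R^n\times\Sp)$ and real $\chi_l\in C_0^\infty(\Omega\times\Sp)$. Derivatives of $\sigma$ are always taken in $x$. We set
\[
G_k^\sigma(x):=T_k[\sigma(x,\cdot,\cdot)](x),\qquad F^\sigma:=\sum_lf_l\,X\chi_l.
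\]
The function $F^\sigma$ is bounded on $\Omega\times\Sp$ and on $\Gamma\times\Sp$. The function $G_k^\sigma$ is smooth on $\R^n$, and
\begin{equation}\label{eqG}
(-\Delta-\lambda_k)G_k^\sigma=-2i\tau_kG_k^{D\sigma}-G_k^{\Delta\sigma},\qquad\partial_\nu G_k^\sigma=i\tau_kB_k^\sigma+R_k^\sigma.
\end{equation}
Here $B_k^\sigma(x):=T_k[(\omega\cdot\nu(x))\sigma(x,\cdot,\cdot)](x)$ and $R_k^\sigma(x):=T_k[\partial_\nu\sigma(x,\cdot,\cdot)](x)$. By Lemma \ref{lem-T}(i),
\begin{equation}\label{ptw}
\E_j|G_k^\sigma|^2\le C\ \text{ on }\overline\Omega,\qquad\E_j\big(|B_k^\sigma|^2+|R_k^\sigma|^2\big)\le C\ \text{ a.e. on }\Gamma.
\end{equation}
Put $\fY:=L^p(\Omega,\R)$ if the bands are wide, and $\fY:=L^2(\Omega,\R)$ otherwise.

\begin{lemma}\label{lem-int}
Let $\sigma$ be an amplitude and $g\in\fY$. Then
\begin{gather}
\E_j\big(|(g\phi_k,G_k^\sigma)|+|(g\tilde\phi_k,G_k^\sigma)|\big)\le C\|g\|_{\fY},\label{int1}\\
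\lim_j2\pi\,\E_j(g\phi_k,G_k^\sigma)=\int_\Sp\int_\Omega gF^\sigma dx\,d\omega.\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
We may take $\sigma=f\chi$. Let $e_k$ stand for $\phi_k$ or $\tilde\phi_k$. For wide bands, $(\E_j|e_k|^2)^{1/2}$ is bounded in $L^{p^\ast}(\Omega)$, by \eqref{Kj} and Lemma \ref{lem-dens} applied to $A$ or $\tilde A$. Then \eqref{int1} follows from \eqref{ptw} and the inequalities of Cauchy-Schwarz and H\"older. For arbitrary bands and real $g\in H$, it follows from \eqref{sieve} and the identity
\begin{equation}\label{pair}
\tau_k^{1-n}(ge_k,G_k^\sigma)=\int_\Sp(\chi,v_k)\,(e^{-i\tau_k\omega\cdot x}e_k,gf)\,d\omega.
\end{equation}

By \eqref{int1} and density, it is enough to prove \eqref{int2} for $g\in H$. If the average ran over all $k$ with $\tau_k\in I_j$, then \eqref{int2} would follow from \eqref{pair} and Proposition \ref{prop-weyl}, the convergence in $\omega$ being dominated by \eqref{sieve}.

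To bound the omitted terms we use the trace estimate of Agmon and H\"ormander \cite{AH}. For $u\in H$ and $\tau\ge1$, the one-dimensional Sobolev inequality in the radial variable gives
\[
\tau^{n-1}\int_\Sp|\hat u(\tau\omega)|^2d\omega\le C\int_{\tau<|\xi|<\tau+1}\big(|\hat u|^2+|\nabla\hat u|^2\big)d\xi\le C\|u\|_H^2.
\]
Write $\chi(y,\omega)=(2\pi)^{-n}\int e^{i\xi\cdot y}\hat\chi(\xi,\omega)d\xi$, and note that $\sup_\omega|\hat\chi(\cdot,\omega)|$ is integrable. Taking $u=e^{i\xi\cdot y}\phi_k$ and using Minkowski's inequality, we get $\int_\Sp|(\chi,v_k)|^2d\omega\le C\tau_k^{1-n}$. By the Cauchy-Schwarz inequality, \eqref{sieve} and \eqref{Kj}, the omitted terms contribute at most $C\big(w_j^{-1}a_j^{1-n}o(N_j)\big)^{1/2}$, which tends to zero.
\end{proof}

\begin{lemma}\label{lem-bd}
Assume that the bands are wide. Let $\sigma$ be an amplitude and $\gamma\in L^2(\Gamma,\R)$. Then $\E_j|(\gamma\psi_k,G_k^\sigma)_\Gamma|\le C\|\gamma\|_{\LG}$, and
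\[
\lim_j2\pi\,\E_j(\gamma\psi_k,G_k^\sigma)_\Gamma=2\int_\Sp\int_\Gamma\gamma F^\sigma ds\,d\omega.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem-dens} gives $\E_j\|\psi_k\|_{\LG}^2\le C$, so the bound follows from \eqref{ptw}.

Fix a real $\chi\in C_0^\infty(\Omega\times\Sp)$. Let $\mathcal F$ be the real span of the functions $\gamma(x)f(x,\omega)$, with $\gamma\in L^2(\Gamma,\R)$ and $f$ smooth and real. For $\varphi\in\mathcal F$ put
\[
\Lambda_j(\varphi):=2\pi\,\E_j\int_\Gamma\psi_k(x)\overline{T_k[\varphi(x,\cdot)\chi](x)}\,ds.
\]
We must show that $\Lambda_j(\varphi)\to2\int_\Sp\int_\Gamma\varphi X\chi\,ds\,d\omega$. By Lemma \ref{lem-T}(i)--(ii) and Fatou's lemma,
\[
\limsup_j|\Lambda_j(\varphi)|\le C\|\varphi\|_{L^2(\Gamma\times\Sp)},
\]
with $C$ independent of $\varphi$. Since $\omega\cdot\nu\ne0$ a.e. on $\Gamma\times\Sp$, the functions $(\omega\cdot\nu)f$ with $f$ smooth are dense in $L^2(\Gamma\times\Sp,\R)$. So we may assume that $\varphi=(\omega\cdot\nu)f$.

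Let $\sigma=f\chi$, so that $\Lambda_j(\varphi)=2\pi\E_j(\psi_k,B_k^\sigma)_\Gamma$. By \eqref{green} and \eqref{eqG},
\[
i\tau_k\big((\psi_k,B_k^\sigma)_\Gamma-2(\phi_k,G_k^{D\sigma})\big)=(\phi_k,qG_k^\sigma-G_k^{\Delta\sigma})+(\psi_k,R_k^\sigma+\alpha G_k^\sigma)_\Gamma.
\]
As $q\in L^p(\Omega)$ and $\alpha\in\LG$, the $\E_j$-average of the modulus of the right hand side is bounded. Divide by $\tau_k\ge a_j$, and use \eqref{int2} and then \eqref{area}:
\[
\lim_j\Lambda_j(\varphi)=2\int_\Sp\int_\Omega(Df)X\chi\,dx\,d\omega=2\int_\Sp\int_\Gamma(\omega\cdot\nu)fX\chi\,ds\,d\omega.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{theorem1}, \ref{theorem2} and \ref{theorem3}}\label{sec-proof}

\subsection{An integral inequality}
Assume that $S$ fills the bands, that (a) or (b) holds, and that $\delta<\infty$. Set
\[
b:=\tilde q-q,\quad\beta:=\tilde\alpha-\alpha,\quad d_k:=\tilde\lambda_k-\lambda_k,\quad u_k:=\tilde\phi_k-\phi_k,\quad\varepsilon_k:=\tilde\psi_k-\psi_k.
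\]
Pass to a subsequence of bands along which \eqref{delta} is a limit, and let
\[
K_j:=\{k\in S;\ \tau_k\in I_j,\ |d_k|\le a_j\}.
\]
By Chebyshev's inequality, the last condition removes $O(N_j/a_j^2)$ indices. Hence \eqref{Kj} holds, and
\begin{equation}\label{data}
\limsup_j\E_j\big(d_k^2+\tau_k^2\|\varepsilon_k\|_{\LG}^2\big)\le\delta^2.
\end{equation}
In both cases $q,\tilde q\in\fY$, and $\beta=0$ unless the bands are wide.

Consider the finite measure $\mu:=b\,dx+2\beta\,ds$ on $\overline\Omega$ and the function
\[
m(c):=Xb(c)+\frac{2\beta(c_-)}{|\omega\cdot\nu(c_-)|}+\frac{2\beta(c_+)}{|\omega\cdot\nu(c_+)|}.
\]
By \eqref{area}, $m$ is integrable for $dc\,d\omega$. For almost every $\omega$ we have $\omega\cdot\nu\ne0$ a.e. on $\Gamma$. Then $\int F\,d\mu=\int mF\,dc$ for every bounded measurable function $F$ of the chord. In particular, $P_\omega(y):=\sum_{c\subset y+\R\omega}m(c)$ satisfies
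\begin{equation}\label{slice}
\hat P_\omega(\xi)=\hat\mu(\xi),\quad\xi\in\omega^\perp.
\end{equation}

\begin{proposition}\label{prop-main}
Let $\sigma=\sum_lf_l\chi_l$ be an amplitude such that $Df_l=0$ in $\Omega\times\Sp$ for each $l$. Then
\[
\Big|\int_\Sp\int mF^\sigma dc\,d\omega\Big|\le2\pi\delta\,\limsup_j\Big(\E_j\big(\|G_k^\sigma\|_H^2+\|B_k^\sigma\|_{\LG}^2\big)\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Subtract \eqref{green} from its analogue for $\tilde A$. For $k\in S$ and smooth $G$ we get
\begin{multline}\label{key}
(b\phi_k,G)+(\beta\psi_k,G)_\Gamma+(u_k,(-\Delta-\lambda_k+\tilde q)G)\\
=d_k(\tilde\phi_k,G)-(\varepsilon_k,(\partial_\nu+\tilde\alpha)G)_\Gamma.
\end{multline}

We first show that, for every amplitude $\sigma_0$ and every $g\in\fY$,
\begin{equation}\label{small}
\E_j|(gu_k,G_k^{\sigma_0})|\to0.
\end{equation}
The amplitude $\sigma_1(x,y,\omega):=\int_{-\omega\cdot x}^0\sigma_0(x+t\omega,y,\omega)dt$ satisfies $D\sigma_1=\sigma_0$. Take $G=G_k^{\sigma_1}$ in \eqref{key}. By \eqref{eqG}, the third term is
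\[
2i\tau_k(u_k,G_k^{\sigma_0})+(u_k,\tilde qG_k^{\sigma_1}-G_k^{\Delta\sigma_1}).
\]
Apart from $2i\tau_k(u_k,G_k^{\sigma_0})$, each term $z_k$ of the resulting identity satisfies $\E_j|z_k|\le C$. On the left this follows from \eqref{int1} and Lemma \ref{lem-bd}. On the right it follows from \eqref{data}, \eqref{ptw} and $\tilde\alpha\in\LG$. Thus $\E_j|(u_k,G_k^{\sigma_0})|\le C/a_j$. Replacing $\sigma_0$ by $g(x)\sigma_0$ gives \eqref{small} for $g\in C_0^\infty(\Omega)$. The general case follows by density and \eqref{int1}.

Now take $G=G_k^\sigma$ in \eqref{key} and apply $2\pi\E_j$. The first two terms together tend to $\int_\Sp\int F^\sigma d\mu\,d\omega$, by Lemmas \ref{lem-int} and \ref{lem-bd}. This is $\int_\Sp\int mF^\sigma dc\,d\omega$, since $F^\sigma$ is constant on chords. The third term equals $(u_k,\tilde qG_k^\sigma-G_k^{\Delta\sigma})$, and its average tends to zero by \eqref{small}. The right hand side of \eqref{key} is
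\[
d_k(\tilde\phi_k,G_k^\sigma)+i\tau_k(\varepsilon_k,B_k^\sigma)_\Gamma-(\varepsilon_k,R_k^\sigma+\tilde\alpha G_k^\sigma)_\Gamma.
\]
The average of the last term is $O(1/a_j)$. The other two are bounded by the Cauchy-Schwarz inequality and \eqref{data}.
\end{proof}

\subsection{Proof of Theorem \ref{theorem1}}
Let $\chi\in C_0^\infty(\Omega\times\Sp)$ be real, and apply Proposition \ref{prop-main} to $\sigma=\chi(y,\omega)$. The upper limit is finite by \eqref{ptw}, and $\delta=0$. Therefore
\[
0=\int_\Sp\int m\,X\chi\,dc\,d\omega=\int_\Sp\int_\Omega m\chi\,dx\,d\omega.
\]
Hence $m=0$ almost everywhere. By \eqref{slice}, the continuous function $\hat\mu$ vanishes on $\omega^\perp$ for almost every $\omega$, so $\mu=0$. The measures $b\,dx$ and $\beta\,ds$ are mutually singular, and thus $b=0$ and $\beta=0$.\qed

\subsection{Proof of Theorem \ref{theorem2}}
\emph{Step 1: amplitudes attached to chords.} Call a chord regular if it is transversal to $\Gamma$ at both ends. Almost all chords are regular. Let $L(x,\omega)$ denote the oriented line through $x$ with direction $\omega$.

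Take a regular chord $c^0$ of direction $\omega^0$, and put $t_\pm:=\omega^0\cdot c^0_\pm$. By the implicit function theorem, there are $\epsilon\in(0,|c^0|/2)$ and a neighborhood $O$ of the line of $c^0$ with the following property. For $L\in O$, the part of $L$ where $t_--2\epsilon\le\omega\cdot x\le t_++2\epsilon$ meets $\overline\Omega$ exactly in the closure of one regular chord $c(L)$, and $|\omega\cdot c_\pm(L)-t_\pm|<\epsilon$. These charts make the set $\mathcal C$ of regular chords, of all directions, a smooth manifold.

For a real $\theta\in C_0^\infty(O)$, set
\[
f(x,\omega):=\theta(L(x,\omega))\zeta_1(\omega\cdot x),\qquad\chi(y,\omega):=\theta_1(L(y,\omega))\zeta_0(\omega\cdot y).
\]
Here $\theta_1\in C_0^\infty(O)$ equals $1$ on $\operatorname{supp}\theta$, the function $\zeta_1\in C_0^\infty(t_--2\epsilon,t_++2\epsilon)$ equals $1$ on $[t_--\epsilon,t_++\epsilon]$, and $\zeta_0\in C_0^\infty(t_-+\epsilon,t_+-\epsilon)$ has integral $1$. All three are real. Then $Df=0$ in $\Omega\times\Sp$. Moreover, $fX\chi=f$ equals $\theta(L)$ on $c(L)$ and vanishes on the other chords.

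Let $F\in C_0^\infty(\mathcal C)$ be real. By a partition of unity, $F=F^\sigma=\sum_lf_l$ for a finite sum $\sigma=\sum_lf_l\chi_l$ of such products.

\emph{Step 2: a pointwise bound.} We claim that for all $x\in\Gamma$, almost all $x\in\Omega$, and all real $\varphi\in C^\infty(\Sp)$,
\begin{equation}\label{sharp}
\limsup_j\E_j|T_k[\varphi\,\sigma(x,\cdot,\cdot)](x)|^2\le C_n\int_\Sp\varphi(\omega)^2F(x,\omega)^2d\omega.
\end{equation}
The idea is to slide the amplitude along the chords until it is concentrated near $x$.

Fix $x$ as in Lemma \ref{lem-T}(iii). Let $\Sigma$ be the compact set of those $\omega$ for which $(x,\omega)\in\bigcup_l\operatorname{supp}f_l$. For $\omega\in\Sigma$, the point $x$ lies in the closure of a unique chord $c(x,\omega)$, which is regular. Put $\varsigma:=1$ if $x\in\Omega$, and $\varsigma:=-\operatorname{sgn}(\omega\cdot\nu(x))$ if $x\in\Gamma$. In the latter case $\omega\cdot\nu(x)$ does not vanish on $\Sigma$. Fix a real $\zeta\in C_0^\infty(0,1)$ with integral $1$, and set
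\[
h_0(t,\omega):=\varphi(\omega)\sigma(x,x+t\omega,\omega),\qquad h_1(t,\omega):=\varphi(\omega)F(x,\omega)r^{-1}\zeta(\varsigma t/r).
\]
Both functions are smooth, and both have integral $\varphi(\omega)F(x,\omega)$ in $t$. For $r>0$ small enough, $x+t\omega\in c(x,\omega)$ on both supports. Since chords are convex,
\[
h_2(t,\omega):=\int_{-\infty}^t(h_0-h_1)(t',\omega)\,dt'
\]
has compact support, on which $x+t\omega$ stays in a compact subset of $\Omega$. Choose $\kappa\in C_0^\infty(\Omega)$ equal to $1$ near this subset, and let $h(y,\omega):=\kappa(y)h_2(\omega\cdot(y-x),\omega)$.

At the point $(x+t\omega,\omega)$, the function $\varphi\sigma(x,\cdot,\cdot)-Dh$ takes the value $h_1(t,\omega)$. We apply Lemma \ref{lem-T}(ii) to this function, with the same $r$, and Lemma \ref{lem-T}(iii) to $Dh$. This proves \eqref{sharp}, because $\int(r+t^2/r)r^{-2}\zeta(t/r)^2dt$ does not depend on $r$.

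\emph{Step 3: the chord integrals.} Use \eqref{sharp} with $\varphi=1$ in $\Omega$, and with $\varphi=\omega\cdot\nu(x)$ on $\Gamma$. By \eqref{ptw}, Fatou's lemma and \eqref{area},
\[
\limsup_j\E_j\big(\|G_k^\sigma\|_H^2+\|B_k^\sigma\|_{\LG}^2\big)\le C_n\int_\Sp\int\Big(|c|+\sum_\pm|\omega\cdot\nu(c_\pm)|\Big)F^2dc\,d\omega.
\]
A $C^{1,1}$ domain has an interior tangent ball of a fixed radius $\rho$ at every boundary point. Hence $|c|\ge2\rho|\omega\cdot\nu(c_\pm)|$, and Proposition \ref{prop-main} gives
\[
\Big|\int_\Sp\int mF\,dc\,d\omega\Big|^2\le C_n(1+\rho^{-1})\delta^2\int_\Sp\int|c|F^2dc\,d\omega.
\]
This holds for all real $F\in C_0^\infty(\mathcal C)$. By duality,
\begin{equation}\label{chord}
\int_\Sp\int\frac{m(c)^2}{|c|}dc\,d\omega\le C_n(1+\rho^{-1})\delta^2.
\end{equation}

\emph{Step 4: conclusion.} The chords of a line have total length at most $\operatorname{diam}\Omega$. So $P_\omega(y)^2\le\operatorname{diam}\Omega\sum_{c\subset y+\R\omega}m(c)^2/|c|$. By \eqref{slice}, Plancherel's theorem and \eqref{chord},
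\begin{equation}\label{mu}
|\Sp^{n-2}|\int_{\R^n}\frac{|\hat\mu(\xi)|^2}{|\xi|}d\xi=\int_\Sp\int_{\omega^\perp}|\hat\mu(\xi)|^2d\xi\,d\omega\le C_n(1+\rho^{-1})(\operatorname{diam}\Omega)\,\delta^2.
\end{equation}
Thus $\mu\in H^{-1/2}(\R^n)$. Since $n\ge3$, we also have $b\in L^{2n/(n+1)}(\R^n)\subset H^{-1/2}(\R^n)$. Hence $\mu_0:=\beta\,ds$ lies in $H^{-1/2}(\R^n)$.

Let $\eta_\epsilon=\epsilon^{-n}\eta(\cdot/\epsilon)$, $0<\epsilon<1$, be a standard mollifier. The function $\epsilon(1+|\xi|)|\hat\eta(\epsilon\xi)|^2$ is uniformly bounded and tends pointwise to zero with $\epsilon$. Therefore $\epsilon\|\eta_\epsilon*\mu_0\|_{L^2(\R^n)}^2\to0$. The support of $\eta_\epsilon*\mu_0$ has measure $O(\epsilon)$, so $\eta_\epsilon*\mu_0\to0$ in $L^1(\R^n)$. This shows that $\beta=0$. Then $\mu=b\,dx$, and \eqref{mu} gives the stated inequality.\qed

\subsection{Proof of Corollary \ref{corollary1}}
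Choose integers $M_j\to\infty$ with $\#(\{1,\dots,M_j\}\setminus S)=o(M_j)$, and take $a_j=w_j=\tau_{M_j}/3$. Then $\tau_k\in I_j$ implies $k\le M_j$. By \eqref{weyl}, $N_j/M_j$ tends to a positive number depending only on $\Omega$. So $S$ fills these wide bands, and $\delta\le C(\Omega)d$. Under \eqref{sum}, the traces contribute $O(M_j^{2/n-1})\,o(M_j^{1-2/n})=o(1)$ to the average in \eqref{delta}. In that case $\delta\le C(\Omega)\limsup_{k\in S}|\lambda_k-\tilde\lambda_k|$. Theorems \ref{theorem1} and \ref{theorem2} now apply.\qed

\subsection{Proof of Theorem \ref{theorem3}}\label{sec-sharp}
Lemma \ref{lem-dens} and \eqref{weyl} give the following bound, which is not affected by adding a constant to $q$:
\begin{equation}\label{mean}
\sum_{k\le N}\|\psi_k\|_{\LG}^2\le CN.
\end{equation}

\emph{Proof of {\rm(i)}.} Let $\epsilon_0\in(0,1)$, let $\vartheta$ be the polar angle on $\Sp$ measured from the $x_n$-axis, and let $\mathcal R$ be the reflection $x_n\mapsto-x_n$. Choose a nonzero smooth function $W=W(\vartheta)$ on $\Sp$, with $0\le W\le1/2$ and support in $\{\vartheta<\epsilon_0/8\}$. Put $q:=|x|^{-2}W$ and $\tilde q:=q\circ\mathcal R$. These potentials are distinct.

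Let $Z$ run through a real orthonormal basis of spherical harmonics on $\Sp^{n-2}$, and let $\ell'$ be its degree. On functions of the form $g(\vartheta)Z$, the operator $-\Delta_\Sp$ has the simple eigenvalues $\ell(\ell+n-2)$, $\ell\ge\ell'$. Its real normalized eigenfunctions $Y$ satisfy $Y\circ\mathcal R=\pm Y$.

By the min-max principle, adding $W$ raises each of these eigenvalues by at most $1/2$. So the perturbed eigenvalues of index other than $\ell$ stay at distance at least $(\ell+1)/2$ from $\ell(\ell+n-2)$. Also $(-\Delta_\Sp+W-\ell(\ell+n-2))Y=WY$. Hence the normalized perturbed eigenfunction $Y^W$, with a suitable sign, satisfies
\[
\|Y^W-Y\|\le\frac{C\|WY\|}{\ell+1},
\]
the norms being those of $L^2(\Sp)$. The function $\tilde Y^W:=\pm Y^W\circ\mathcal R$ is an eigenfunction of $-\Delta_\Sp+W\circ\mathcal R$ with the same eigenvalue, and it is at the same distance from $Y$.

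Separation of variables gives eigenbases $\phi_k=u(|x|)Y^W$ and $\tilde\phi_k=u(|x|)\tilde Y^W$, with the same radial factors and the same eigenvalues. They can be ordered simultaneously, and
\begin{equation}\label{shell}
\|\psi_k-\tilde\psi_k\|_{\LG}\le C\|\psi_k\|_{\LG}\frac{\|WY\|}{\ell+1}.
\end{equation}
The radial equation has a potential at least $\ell^2/4$. So $\ell\le2\tau_k$, and each pair $(\ell,Z)$ contributes at most $C_n\tau$ indices with $\tau_k\le\tau$, for $\tau\ge1$. We count the pairs and use \eqref{weyl}. For $\eta\in(0,1)$, the sets $\{k;\ \ell<\eta\tau_k\}$ and $\{k;\ \ell'<\eta\tau_k\}$ then have upper densities at most $C_n\eta^{n-1}$ and $C_n\eta^{n-2}$, respectively.

Let $S:=\{k;\ \ell'\ge\epsilon_0\tau_k\}$. Its lower density is at least $1-\epsilon$ if $\epsilon_0$ is small. On $S$ we have $\ell\ge\ell'\ge\epsilon_0\tau_k\ge\epsilon_0\ell/2$. If $\zeta=\zeta(\vartheta)$ is real, smooth and supported in $\{\vartheta<\epsilon_0/4\}$, then
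\[
4\ell^2\|\zeta Y\|^2\le\ell'^2\|\zeta Y/\sin\vartheta\|^2\le\|\nabla(\zeta Y)\|^2=\ell(\ell+n-2)\|\zeta Y\|^2+\|Y\nabla\zeta\|^2.
\]
Thus $\|\zeta Y\|\le\ell^{-1}\|Y\nabla\zeta\|$ for large $\ell$. Iterating with nested cutoffs gives $\|WY\|=O(\ell^{-M})$ for every $M$. The first property now follows from \eqref{shell}, \eqref{mean} and \eqref{weyl}.

Next, put $x_k:=k^{1/n}\|\psi_k-\tilde\psi_k\|_{\LG}$. By \eqref{shell}, $x_k\le C\|\psi_k\|_{\LG}(1+\tau_k)/(\ell+1)$. By \eqref{mean} and the count above, the upper density of $\{k;\ x_k>M\}$ tends to zero as $M\to\infty$. Write $\gamma_k=\eta_kk^{1/n}$ with $\eta_k\to0$. The set $\{k;\ x_k\le\eta_k^{-1/2}\}$ has density one, and $\eta_kx_k\to0$ along it. This is the second property.

\emph{Proof of {\rm(ii)}.} Take $\alpha=\tilde\alpha=(n-1)/2$, $q=0$ and $\tilde q=b(|x|)$, where
\[
b(r):=\Theta(r^2),\qquad\Theta(y):=\theta(y)\cos(My),\qquad0\ne\theta\in C_0^\infty((0,1/2),\R).
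\]
For now $M\ge1$ is fixed, and the $O$-terms may depend on it. For $t\in[0,1]$, the operator with potential $tb$ has an eigenbasis of functions $r^{-(n-1)/2}u(r)Y$. Here $Y$ is a normalized spherical harmonic of degree $\ell$, and
\[
u''+Pu=0,\quad P:=\lambda-\kappa r^{-2}-tb,\quad u'(1)=0,\quad u(1)>0,\quad\int_0^1u^2dr=1,
\]
with $\kappa:=\ell(\ell+n-2)+(n-1)(n-3)/4\ge0$. Near $0$ we have $u=O(r)$ and $u'=O(1)$.

The radial eigenvalues are simple. They form smooth branches $\lambda(t)$, with eigenfunctions $u_t$ and $\lambda'(t)=\int_0^1bu_t^2dr$. We give the same index $k$ to the two ends of a branch, so that $\lambda_k=\lambda(0)$, $\tilde\lambda_k=\lambda(1)$ and $\lambda(t)=\lambda_k+O(1)$.

Let $h\in C^3([0,1])$ with $h(0)=0$. Integrating the derivative of $h(u'^2+Pu^2)-h'uu'+\frac12h''u^2$ gives the Rellich identity
\begin{equation}\label{rellich}
\int_0^1\big(2h'P+hP'+\tfrac12h'''\big)u^2dr=\big((\lambda-\kappa)h(1)+\tfrac12h''(1)\big)u(1)^2.
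\end{equation}
For $h=r$ it reads
\begin{equation}\label{rel1}
(\lambda(t)-\kappa)u_t(1)^2=2\lambda(t)-t\int_0^1(2b+rb')u_t^2dr.
\end{equation}
The set $S:=\{k;\ u_0(1)^2\le\lambda_k^{1/8}\}$ has density one, by \eqref{mean}. For $k\in S$, formula \eqref{rel1} at $t=0$ gives $\lambda_k-\kappa\ge2\lambda_k^{7/8}$ and $u_0(1)^2\ge2$. Using \eqref{rel1} again, we get, uniformly in $t$,
\[
u_t(1)^2=\frac{2\lambda_k+O(1)}{\lambda_k-\kappa+O(1)}=u_0(1)^2+O(\lambda_k^{-3/4}).
\]
Therefore $k^{1/n}\|\psi_k-\tilde\psi_k\|_{\LG}\to0$ along $S$.

For large $k\in S$ we have $\varkappa:=\kappa/\lambda(t)\in[0,1)$. Choose
\[
h(r):=\frac r2\int_0^1\Theta\big(\varkappa+y^2(r^2-\varkappa)\big)dy.
\]
Its derivatives are bounded uniformly in $\varkappa$, and
\[
2h'(1-\varkappa r^{-2})+2\varkappa r^{-3}h=\int_0^1\partial_y\Big(y\,\Theta\big(\varkappa+y^2(r^2-\varkappa)\big)\Big)dy=b(r).
\]
So \eqref{rellich} and \eqref{rel1} give $\lambda'(t)=2h(1)+O(\lambda_k^{-7/8})$. If $\varkappa\ge1/2$, then $h(1)=0$. Otherwise the phase $M(1-\varkappa)y^2$ has second derivative at least $M$, and van der Corput's lemma gives $|h(1)|\le CM^{-1/2}$ with $C=C(\theta)$. Integrating in $t$, we conclude that $d\le CM^{-1/2}$.

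We may assume that $s\le0$. As $M\to\infty$, the norm $\|\tilde q\|_{L^2}$ stays bounded below, and $\|\tilde q\|_{H^{-s}}\le CM^{-s}$. From $\|\tilde q\|_{L^2}^2\le\|\tilde q\|_{H^s}\|\tilde q\|_{H^{-s}}$ we get $\|\tilde q\|_{H^s}\ge cM^s$. Since $s>-1/2$, no inequality $\|\tilde q\|_{H^s}\le Cd$ can hold.\qed

\appendix
\section{Proof of Lemma \ref{lem-dens}}\label{appA}

Let $u\in V$. By \eqref{tr}, the zero extension of $|u|u$ has total variation at most $C\|u\|_H\|u\|_V$. For complex numbers we have $|z-z'|^2\le2\big||z|z-|z'|z'\big|$. Hence
\[
\|u(\cdot+h)-u\|_{L^2(\R^n)}^2\le C|h|\|u\|_H\|u\|_V,\quad h\in\R^n.
\]
Let $M_ru(x)$ be the mean of $u$ over the ball $B(x,r)$. It follows that, for a small $c=c(\Omega)>0$ and $r=c/\tau$,
\begin{equation}\label{A1}
\|u\|_V\le2\tau\|u\|_H\quad\Longrightarrow\quad\|u\|_H\le2\|M_ru\|_{L^2(\R^n)}.
\end{equation}

Fix $x_0\in\R^n$ and let $\eta:=e^{-\tau|x-x_0|}$. All sums below run over $\tau_k\le\tau$. By \eqref{ims}, $\fa(\eta\phi_k,\eta\phi_k)=(\lambda_k+\tau^2)\|\eta\phi_k\|_H^2$. So $\|\eta\phi_k\|_V\le2\tau\|\eta\phi_k\|_H$, by \eqref{co}. Bessel's inequality gives
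\[
\sum_k|M_r(\eta\phi_k)(x)|^2\le|B(0,r)|^{-2}\int_{B(x,r)}\eta^2dy.
\]
Integrating in $x$ and using \eqref{A1}, we obtain
\[
\sum_k\|\eta\phi_k\|_H^2\le4|B(0,r)|^{-1}\int_{\R^n}\eta^2dy\le C.
\]
The Sobolev inequality and \eqref{tr} then yield
\[
\Big\|\eta^2\sum_k|\phi_k|^2\Big\|_{L^{p^\ast/2}(\Omega)}\le C\tau^2,\qquad\sum_k\|\eta\psi_k\|_{\LG}^2\le C\tau,
\]
uniformly in $x_0$. We have $\eta\ge e^{-1}$ on $B(x_0,1/\tau)$. The domain $\Omega$ is covered by $O(\tau^n)$ such balls, and $\Gamma$ by $O(\tau^{n-1})$ of them. Since $2n/p^\ast=n-2$, summing over these balls proves the lemma.\qed

\end{document}
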